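\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\begin{document}

\keywords{Trace estimates, extremisers, Schur test}

\title[A short proof of the sharp trace theorem]{A short proof of the sharp trace theorem on the sphere and its cases of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the optimal constant and all extremisers for the trace theorem on the sphere from one application of the Cauchy--Schwarz inequality, without spherical harmonics or duality. The argument also gives a sharp trace theorem for Sobolev spaces based on $L^p$.
\end{abstract}

\maketitle

\section{Introduction}
Let $d \geq 2$ and $s \in (\frac{1}{2},\frac{d}{2})$. We write $\mathrm{d}\sigma$ for surface measure on the unit sphere $\mathbb{S}^{d-1} \subset \mathbb{R}^d$, and give the homogeneous Sobolev space $\dot{H}^s(\mathbb{R}^d)$ the norm $\|D^s f\|_{L^2(\mathbb{R}^d)}$, where $D = \sqrt{-\Delta}$. Restriction to the sphere extends by continuity from the Schwartz class to a trace operator $\mathcal{R}$ on $\dot{H}^s(\mathbb{R}^d)$, and Ruzhansky and Sugimoto \cite{RS} proved the sharp estimate
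\begin{equation} \label{e:trace}
\| \mathcal{R} f \|_{L^2(\mathbb{S}^{d-1})}^2 \leq \lambda \| f\|_{\dot{H}^s(\mathbb{R}^d)}^2\,, \qquad \lambda = 2^{1-2s} \frac{\Gamma(2s-1)\Gamma(\frac{d}{2}-s)}{\Gamma(s)^2\Gamma(\frac{d}{2} - 1 + s)}\,.
\end{equation}
A nonzero complex-valued $f \in \dot{H}^s(\mathbb{R}^d)$ which gives equality is called an extremiser. The extremisers were determined by Bez, Machihara and Sugimoto \cite{BMS}, and independently by Beckner \cite{Beckner}. The purpose of this note is to give a simpler proof of their result.

\begin{theorem} \label{t:main}
Let $d \geq 2$ and $s \in (\frac{1}{2},\frac{d}{2})$. The estimate \eqref{e:trace} holds, and its extremisers are exactly the functions
\[
f = c \, \frac{1}{|\cdot|^{d-2s}} * \mathrm{d}\sigma\,, \qquad c \in \mathbb{C} \setminus \{0\}\,.
\]
In terms of the Fourier transform, these are the functions with
\[
\widehat{f}(\xi) = c' \, \frac{J_{\frac{d}{2}-1}(|\xi|)}{|\xi|^{\frac{d}{2} + 2s - 1}}\,, \qquad c' \in \mathbb{C} \setminus \{0\}\,.
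\]
\end{theorem}
We use the normalisation $\widehat{f}(\xi) = \int_{\mathbb{R}^d} f(x) e^{-i x \cdot \xi} \, \mathrm{d}x$. The Bessel function $J_{\frac{d}{2}-1}$ enters only through the classical formula
\begin{equation} \label{e:sigmahat}
\widehat{\mathrm{d}\sigma}(\xi) = (2\pi)^{\frac{d}{2}} |\xi|^{1-\frac{d}{2}} J_{\frac{d}{2}-1}(|\xi|)\,,
\end{equation}
which converts the first description into the second.

The proof in \cite{BMS} considers $\mathcal{S} = \mathcal{R}D^{-s}$ and diagonalises $\mathcal{S}\mathcal{S}^*$ in spherical harmonics. The eigenvalues come from the Funk--Hecke formula, and a computation in \cite{BS} shows that they decrease strictly. This identifies the extremisers for $\mathcal{S}^*$, and a duality argument then gives those for $\mathcal{S}$. Bez, Saito and Sugimoto \cite{BSS} showed that the eigenvalues need not all be evaluated: the first is the largest because the kernel of $\mathcal{S}\mathcal{S}^*$ is positive and the Legendre polynomials are bounded by one. Bez, Jeavons, Ozawa and Sugimoto \cite{BJOS} removed the duality argument by expanding in spherical harmonics on $\mathbb{R}^d$, applying the Cauchy--Schwarz inequality to each component, and comparing the resulting Bessel integrals. Theorem \ref{t:main} also follows from the sharp trace theorem into $L^{2(d-1)/(d-2s)}(\mathbb{S}^{d-1})$ of \cite{Beckner} and \cite{BMS}, which rests on Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb}.

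The closest of these to our proof are \cite{BSS}, which uses positivity, and \cite{BJOS}, which works directly with $\mathcal{S}$. We use the positivity of the kernel of $\mathcal{S}$ itself, and then no decomposition of any kind is needed. The proof contains a single inequality, \eqref{e:CS} below. Integrating it gives \eqref{e:trace}, and its case of equality gives the extremisers. The constant appears as one beta integral, so we do not assume the result of \cite{RS}.

The device behind \eqref{e:CS} is Schur's classical test \cite{Schur}; see \cite{Gagliardo} for its $L^p$ form and \cite{Sinnamon} for its use in finding optimal constants. Our contribution is the observation that, with a suitable weight, this test proves all of Theorem \ref{t:main}. Since orthogonality plays no part, the proof extends to Sobolev spaces based on $L^p$; see Theorem \ref{t:Lp}.

\section{Proof of Theorem \ref{t:main}} \label{section:proof}
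We begin with the background on Riesz potentials that we need. For $\alpha \in (0,d)$, the Riesz kernel
\[
k_\alpha(x) = \frac{\gamma_\alpha}{|x|^{d-\alpha}}\,, \qquad \gamma_\alpha = \frac{\Gamma(\frac{d-\alpha}{2})}{2^{\alpha}\pi^{\frac{d}{2}}\Gamma(\frac{\alpha}{2})} > 0\,,
\]
has Fourier transform $|\xi|^{-\alpha}$, and so is the convolution kernel of $D^{-\alpha}$. Since $2s < d$, we have the composition formula $k_s * k_s(x) = k_{2s}(x)$ for every $x \neq 0$; see \cite[Chapter I, \S1]{Landkof} and \cite[Chapter V, \S1]{Stein}. The elements of $\dot{H}^s(\mathbb{R}^d)$ are the functions $f = k_s * g$ with $g = D^s f \in L^2(\mathbb{R}^d)$, so the operator to be studied is
\[
\mathcal{S}g(\omega) = \int_{\mathbb{R}^d} k_s(\omega - y) g(y) \, \mathrm{d}y\,, \qquad \omega \in \mathbb{S}^{d-1}\,.
\]

As a weight we take the function which Theorem \ref{t:main} predicts to be extremal for $\mathcal{S}$, namely
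\begin{equation} \label{e:h}
h(y) = \int_{\mathbb{S}^{d-1}} k_s(\omega - y) \, \mathrm{d}\sigma(\omega)\,.
\end{equation}
It is positive and finite off the sphere, and hence almost everywhere in $\mathbb{R}^d$.

\begin{theorem} \label{t:S}
Let $d \geq 2$ and $s \in (\frac{1}{2},\frac{d}{2})$. Then $h \in L^2(\mathbb{R}^d)$. For each $g \in L^2(\mathbb{R}^d)$, the integral $\mathcal{S}g(\omega)$ converges absolutely for almost every $\omega \in \mathbb{S}^{d-1}$, and
\begin{equation} \label{e:S}
\|\mathcal{S}g\|_{L^2(\mathbb{S}^{d-1})}^2 \leq \lambda \|g\|_{L^2(\mathbb{R}^d)}^2\,,
\end{equation}
with equality if and only if $g$ is a constant multiple of $h$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:S}]
By Tonelli's theorem and the composition formula, for every $\omega \in \mathbb{S}^{d-1}$ we have
\begin{equation} \label{e:Sh}
\mathcal{S}h(\omega) = \int_{\mathbb{S}^{d-1}} k_{2s}(\omega - \varphi) \, \mathrm{d}\sigma(\varphi) = \lambda\,.
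\end{equation}
Indeed, the integral is independent of $\omega$ by rotation invariance, and we check its value at the end of the proof. Integrating \eqref{e:Sh} over the sphere and using \eqref{e:h} gives $\|h\|_{L^2(\mathbb{R}^d)}^2 = \lambda |\mathbb{S}^{d-1}| < \infty$.

Now write $g = h^{1/2} \cdot g h^{-1/2}$ and apply the Cauchy--Schwarz inequality with respect to the measure $k_s(\omega - y) \, \mathrm{d}y$. By \eqref{e:Sh}, this gives
\begin{equation} \label{e:CS}
|\mathcal{S}g(\omega)|^2 \leq \lambda \int_{\mathbb{R}^d} k_s(\omega - y) \frac{|g(y)|^2}{h(y)} \, \mathrm{d}y\,,
\end{equation}
and $\mathcal{S}g(\omega)$ converges absolutely whenever the right-hand side is finite. By Tonelli's theorem and \eqref{e:h}, the integral of the right-hand side over the sphere is exactly $\lambda \|g\|_{L^2(\mathbb{R}^d)}^2$. Hence it is finite for almost every $\omega$, and \eqref{e:S} follows.

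Equality holds in \eqref{e:S} if and only if it holds in \eqref{e:CS} for almost every $\omega$. Take any $\omega$ at which the right-hand side of \eqref{e:CS} is finite. Since $k_s$ is strictly positive, equality at this $\omega$ means that $gh^{-1/2}$ is a constant multiple of $h^{1/2}$ almost everywhere in $\mathbb{R}^d$; that is, $g$ is a constant multiple of $h$.

It remains to evaluate the integral in \eqref{e:Sh}. Under the map $\varphi \mapsto t = \omega \cdot \varphi$, the measure $\mathrm{d}\sigma$ becomes $|\mathbb{S}^{d-2}|(1-t^2)^{\frac{d-3}{2}} \, \mathrm{d}t$, where $|\mathbb{S}^{d-2}| = 2\pi^{\frac{d-1}{2}}/\Gamma(\frac{d-1}{2})$. Putting $t = 1 - 2v$, so that $|\omega - \varphi|^2 = 4v$, we find that the integral equals
\[
\gamma_{2s} \, 2^{2s-2} \, |\mathbb{S}^{d-2}| \int_0^1 v^{s-\frac{3}{2}} (1-v)^{\frac{d-3}{2}} \, \mathrm{d}v = \frac{\Gamma(s-\frac{1}{2})\Gamma(\frac{d}{2}-s)}{2\sqrt{\pi} \, \Gamma(s)\Gamma(\frac{d}{2}-1+s)}\,.
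\]
This is $\lambda$, by the duplication formula $\Gamma(s-\frac{1}{2})\Gamma(s) = 2^{2-2s}\sqrt{\pi} \, \Gamma(2s-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $f$ is a Schwartz function, then $k_s * D^s f$ is continuous, because $k_s \in L^1 + L^2$ and $D^s f \in L^\infty \cap L^2$. It therefore agrees with $f$ at every point, so $\mathcal{R}f = \mathcal{S}D^s f$. By \eqref{e:S} and density, this identity and the estimate \eqref{e:trace} hold on all of $\dot{H}^s(\mathbb{R}^d)$. Theorem \ref{t:S} now says that the extremisers are the nonzero multiples of $k_s * h = k_{2s} * \mathrm{d}\sigma$. The Fourier transform of this function is $|\xi|^{-2s}\widehat{\mathrm{d}\sigma}(\xi)$, and \eqref{e:sigmahat} gives the second description.
\end{proof}

\section{Sharp trace theorem for Sobolev spaces based on $L^p$} \label{section:Lp}
The proof of Theorem \ref{t:main} is complete, and we now record what the same argument gives with H\"older's inequality in place of the Cauchy--Schwarz inequality. Let $p \in (1,\infty)$, $p' = \frac{p}{p-1}$ and $s \in (\frac{1}{p},\frac{d}{p})$, and define $\mathcal{S}$ and $h$ by the same formulae as before. We write $\dot{H}^{s,p}(\mathbb{R}^d)$ for the space of potentials $f = k_s * g$ with $g \in L^p(\mathbb{R}^d)$. The norm of such an $f$ is $\|g\|_{L^p(\mathbb{R}^d)}$, and its trace is $\mathcal{R}f = \mathcal{S}g$.

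\begin{theorem} \label{t:Lp}
Let $d \geq 2$, $p \in (1,\infty)$ and $s \in (\frac{1}{p},\frac{d}{p})$. Then $h \in L^{p'}(\mathbb{R}^d)$ and
\begin{equation} \label{e:Lp}
\|\mathcal{R}f\|_{L^p(\mathbb{S}^{d-1})} \leq |\mathbb{S}^{d-1}|^{-\frac{1}{p'}} \|h\|_{L^{p'}(\mathbb{R}^d)} \|f\|_{\dot{H}^{s,p}(\mathbb{R}^d)}
\end{equation}
for all $f \in \dot{H}^{s,p}(\mathbb{R}^d)$. The constant is optimal, and the extremisers are exactly the nonzero multiples of $k_s * h^{p'-1}$.
\end{theorem}

\begin{proof}
For $|y| \geq 2$ we have $h(y) \leq C|y|^{s-d}$, and $(d-s)p' > d$. For $0 < |y| < 2$ and $\omega \in \mathbb{S}^{d-1}$, the point $y' = y/|y|$ is the nearest point of the sphere to $y$, so
\[
\max\big\{ \big| |y| - 1 \big| , \tfrac{1}{2}|\omega - y'| \big\} \leq |\omega - y| \leq 3\,.
\]
Fixing $a$ with $\frac{1}{p} < a < \min\{s,1\}$, we deduce that
\[
h(y) \leq C \big| |y| - 1 \big|^{a-1} \int_{\mathbb{S}^{d-1}} \big( 1 + |\omega - y'|^{s-a-(d-1)} \big) \, \mathrm{d}\sigma(\omega) = C' \big| |y| - 1 \big|^{a-1}\,.
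\]
Since $(1-a)p' < 1$, it follows that $h \in L^{p'}(\mathbb{R}^d)$.

Thus $w = h^{p'-1}$ belongs to $L^p(\mathbb{R}^d)$. It is radial, so $\mathcal{S}w$ is a constant $\mu$, and integration over the sphere shows that $\mu |\mathbb{S}^{d-1}| = \|h\|_{L^{p'}(\mathbb{R}^d)}^{p'}$. We write $g = w^{1/p'} \cdot g w^{-1/p'}$ and note that $w^{p-1} = h$. H\"older's inequality then gives
\[
|\mathcal{S}g(\omega)|^p \leq \mu^{p-1} \int_{\mathbb{R}^d} k_s(\omega - y) \frac{|g(y)|^p}{h(y)} \, \mathrm{d}y\,.
\]
Where the right-hand side is finite, $\mathcal{S}g(\omega)$ converges absolutely, and equality holds if and only if $g$ is a constant multiple of $w$. By \eqref{e:h}, the right-hand side has integral $\mu^{p-1}\|g\|_{L^p(\mathbb{R}^d)}^p$ over the sphere. This proves \eqref{e:Lp} and identifies the cases of equality.
\end{proof}

\begin{remarks}
(1) The extremiser $k_s * h^{p'-1}$ is the Havin--Maz'ya nonlinear potential of $\mathrm{d}\sigma$. Potentials of this kind are a standard tool for proving trace inequalities with respect to general measures; see \cite{AH} and \cite{MV}. On the sphere the potential is constant, which is why the resulting bound is sharp.

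(2) Let $d \geq 3$, $s = 2$ and $p \in (1,\frac{d}{2})$. Newton's theorem gives $h(y) = \frac{1}{d-2}\max\{1,|y|\}^{2-d}$, and \eqref{e:Lp} becomes the sharp estimate
\[
\int_{\mathbb{S}^{d-1}} |\mathcal{R}f|^p \, \mathrm{d}\sigma \leq \frac{1}{d-2} \bigg( \frac{p}{d(d-2p)} \bigg)^{p-1} \int_{\mathbb{R}^d} |\Delta f|^p \, \mathrm{d}x\,.
\]
\end{remarks}

For $p = 2$, the argument given here finds only the largest eigenvalue of $\mathcal{S}^*\mathcal{S}$ and its eigenspace, which is all that Theorem \ref{t:main} requires. The estimates with angular regularity in \cite{BMS} and the optimal stability estimate in \cite{BJOS} involve the other eigenvalues, and we do not reprove them. Nor do we reprove the sharp estimate into $L^{2(d-1)/(d-2s)}(\mathbb{S}^{d-1})$, which is equivalent to Lieb's inequality.

\end{document}
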